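\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\d{{\partial}}
\def\e{\varepsilon}
\def\O{\mathcal O}
\def\Lin{\mathcal L}
\def\Res{\mathcal R}
\def\Sch{\mathcal S}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Absence of blow-up thresholds for the focusing NLS]{Absence of
coupling and damping thresholds for blow-up in the focusing nonlinear
Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The focusing nonlinear Schr\"odinger equation models the collapse of
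intense waves. For fixed initial data, one may expect that a stronger
nonlinearity can only favor collapse, and that a stronger linear damping
can only hinder it. We prove that both expectations are false. Given any
two disjoint compact sets of coupling constants, we construct a smooth,
radial, compactly supported datum which blows up in finite time for every
coupling in the first set, and scatters for every coupling in the second.
In particular, a larger multiple of a blow-up datum can scatter. The
result covers the cubic equation in dimensions two and three, and the
quintic equation on the line.

For $L^2$-supercritical powers, we prove the same statement for the damping
coefficient. Damping can therefore create a singularity, and there is in
general no threshold value of the damping. The damped $L^2$-critical case
is left open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

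The focusing nonlinear Schr\"odinger equation is the basic model for the
self-focusing of laser beams and for the collapse of attractive
condensates. Once the shape of the incoming wave is fixed, two parameters
remain: its intensity, and the absorption of the medium. In this paper we
study how the occurrence of collapse depends on them. We consider
\begin{equation}\label{eq:nls}
i\d_t u+\Delta u+\lambda|u|^pu+i\delta u=0\quad;\quad u_{\mid t=0}=u_0\,,
\end{equation}
for $t\ge0$ and $x\in\R^d$, with coupling constant $\lambda>0$ and damping
$\delta\ge0$. Varying $\lambda$ is the same as varying the amplitude of the
datum, since $\lambda^{1/p}u$ solves the equation with coupling $1$.

Take an $L^2$-critical or supercritical, $H^1$-subcritical power, and a
nonzero $u_0\in H^1$ with finite variance. When $\delta=0$, the solution
scatters for small $\lambda$. For large $\lambda$ its energy is negative,
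and it blows up \cite{Glassey,Caz}. Criteria involving the ground state or
the variance \cite{Weinstein,Dodson,HR,HPR,DR} enlarge these two ranges,
but in general they leave an interval of undecided values. For the heat
equation with positive data, the comparison principle shows that a single
value of $\lambda$ separates global existence from blow-up. No such
principle is available for \eqref{eq:nls}.

The situation is similar for the damping. In the supercritical case,
suitable data blow up when $\delta$ is small \cite{Tsutsumi,OT}, and every
datum is global when $\delta$ is large \cite{OT}. See \cite{Darwich} for
blow-up in the critical case. On the basis of asymptotic and numerical
arguments, Fibich \cite{Fibich} described the transition in terms of a
threshold value of $\delta$. Hamouda and Majdoub \cite{HM} ask whether the
range of small dampings with blow-up and the range of large dampings with
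global existence meet, and what happens between them if they do not.

The question of monotonicity of the blow-up time with respect to $\lambda$
and $\delta$ was raised by Besse, Carles, Mauser and Stimming
\cite{BCMS}; see also \cite{Stimming}. Their simulations indicate that it
fails. To our knowledge, this has not been proved for either parameter.

We show that the very occurrence of blow-up is not monotone, and that it
can follow any pattern. Throughout the paper we assume
\begin{equation}\label{eq:range}
1\le d\le3\quad;\quad \frac4d\le p\le4\,,\quad\text{with }p<4\text{ if }d=3\,.
\end{equation}
\emph{Given two disjoint compact sets $K_b$ and $K_s$ of values of the
parameter, there is a radial $u_0\in C_c^\infty(\R^d)$ whose solution blows
up in finite time for every value in $K_b$, and is global and scatters for
every value in $K_s$.} This holds in three of the four cases below.

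\medskip
\begin{center}
\begin{tabular}{l|c|c}
 & $\lambda$ varies, $\delta=0$ & $\delta$ varies, $\lambda=1$\\
\hline
$p>4/d$ & any pattern (Theorem~\ref{theo:coupling})
        & any pattern (Theorem~\ref{theo:damping})\\
\hline
$p=4/d$ & any pattern (Theorem~\ref{theo:coupling}) & not settled
\end{tabular}
\end{center}
\medskip

The datum is the sum of a large outgoing wave, the ``pump'', and of a much
weaker incoming wave, the ``signal''. While they cross, the pump multiplies
the Fourier transform of the signal by a phase which depends on $\lambda$
and $\delta$. In optics, this effect is called cross-phase modulation. The
pump then disperses, and the phase decides whether the signal comes to a
sharp focus.

In Section~\ref{sec:cauchy}, we recall the Cauchy theory and prove a
stability lemma which allows a background of arbitrarily large mass.

In Section~\ref{sec:pump}, we justify the above picture and compute the
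phase. We use two techniques from nonlinear geometric optics, in the form
given in \cite{Ca,CMS}: away from the focus, the wave is written as the
linear group applied to a profile with a slowly varying phase, and near the
focus it is matched with a nonlinear solution through its scattering state.
Cross-phase modulation between plane waves is justified in \cite{CDS}. Here
the phases are curved, and the estimates are needed for all positive times.

In Section~\ref{sec:blowup}, we show that the focused signal does blow up.
The energy of the whole solution is large and positive, so we adapt the
localized virial argument of Ogawa and Tsutsumi \cite{OT1,OT2} to the
difference between the solution and a dispersed background.

In Section~\ref{sec:main}, we design the pump and the signal, and prove the
two theorems. The limits of the method are discussed in
Section~\ref{sec:disc}.

\begin{nota}
We write $A\lesssim B$ if $A\le CB$ with a constant independent of the
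large or small parameter under consideration. We set $F(z)=|z|^pz$,
$\langle f,g\rangle=\RE\int f\bar g$, $D=-i\nabla$, and
$\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)dx$. When $d=1$,
radial means even.
\end{nota}

\section{The Cauchy problem}\label{sec:cauchy}

The function $v=e^{\delta t}u$ solves
\begin{equation}\label{eq:k}
i\d_tv+\Delta v+k(t)F(v)=0\,,
\end{equation}
with $k(t)=\lambda e^{-p\delta t}$. We consider \eqref{eq:k} for a general
smooth, bounded, real function $k$.

\begin{defin}
Let $q=2+4/d$ and $\ell=p(d+2)/2\ge q$. For a time interval $I$, set
\begin{gather*}
S_0(I)=L^\infty(I;L^2)\cap L^q(I\times\R^d)\quad;\quad
S_0'(I)=L^1(I;L^2)+L^{q'}(I\times\R^d)\,,\\
X(I)=L^\ell(I\times\R^d)\ ;\quad X_1(I)=X(I)\cap L^q(I;W^{1,q})\ ;\quad
Y(I)=L^p(I;W^{1,\infty})\,.
\end{gather*}
We denote by $S(I)$ the space of $v\in C(I;H^1)$ such that
$v,\nabla v\in S_0(I)$, and by $S'(I)$ the space of $v$ such that
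$v,\nabla v\in S_0'(I)$.
\end{defin}

Since $0\le d/2-2/p<1$, interpolation and Sobolev embedding give
$\|v\|_{X_1(I)}\lesssim\|v\|_{S(I)}$. Strichartz estimates read
\begin{equation}\label{eq:strichartz}
\|v\|_{S(I)}\lesssim\|v(t_0)\|_{H^1}+\|(i\d_t+\Delta)v\|_{S'(I)}\,,
\qquad t_0\in I\,.
\end{equation}
These constants do not depend on $I$. The next statement is classical; see
\cite{Caz}.

\begin{prop}\label{prop:cauchy}
For $v(t_0)\in H^1$, \eqref{eq:k} has a unique maximal solution
$v\in C([t_0,T^*);H^1)$, and $v\in S(J)$ for every compact
$J\subset[t_0,T^*)$. If $T^*<\infty$, then $\|\nabla v(t)\|_{L^2}\to\infty$
as $t\to T^*$. Mass and radial symmetry are preserved, and
\begin{equation}\label{eq:energy}
\frac{d}{dt}E_k(v)=-\frac{k'}{p+2}\|v\|_{L^{p+2}}^{p+2}\,,
\quad\text{where}\quad
E_k(v)=\frac12\|\nabla v\|_{L^2}^2-\frac{k}{p+2}\|v\|_{L^{p+2}}^{p+2}\,.
\end{equation}
If $v\in S([t_0,\infty))$, then $e^{-it\Delta}v(t)$ converges in $H^1$ as
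$t\to+\infty$.
\end{prop}

When this limit exists, we say that $v$ (or $u$) \emph{scatters}.
Similarly, a solution in $S((-\infty,T])$ has an \emph{incoming state}
$\lim_{t\to-\infty}e^{-it\Delta}v(t)$.

Under \eqref{eq:range} we have $p>1$, so $F$ is of class $C^2$ on
$\mathbb C\simeq\R^2$. Its differential is
\begin{equation*}
F'(z)w=\beta|z|^pw+\frac p2|z|^{p-2}z^2\,\bar w\,,\qquad\beta=1+\frac p2\,.
\end{equation*}

\begin{lem}\label{lem:products}
Let $Q(h,w)=F(h+w)-F(h)-F'(h)w-F(w)$. On any time interval, and for
$0\le\theta\le p$,
\begin{gather}
\big\||h|^{p-\theta}|w|^\theta z\big\|_{S_0'}\lesssim
\|h\|_{L^pL^\infty}^{p-\theta}\|w\|_X^\theta\|z\|_{S_0}\,,\label{eq:mixed}\\
\label{eq:F}
\begin{gathered}
\|F(w)\|_{S'}\lesssim\|w\|_X^p\|w\|_S\,,\\
\|F(w)-F(z)\|_{S'}\lesssim(\|w\|_{X_1}+\|z\|_{X_1})^p\|w-z\|_{X_1}\,,
\end{gathered}\\
\|Q(h,w)\|_{S'}\lesssim
\big(\|h\|_Y^{p-1}\|w\|_X+\|h\|_Y\|w\|_X^{p-1}\big)\|w\|_S\,.\label{eq:Q}
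\end{gather}
\end{lem}

\begin{proof}
Since $1/q'=p/\ell+1/q$, H\"older's inequality gives \eqref{eq:F}, as well
as \eqref{eq:mixed} for $\theta=0$ and $\theta=p$. For other $\theta$,
normalize $h$ and $w$ and use $|h|^{p-\theta}|w|^\theta\le|h|^p+|w|^p$.
Next,
\begin{equation*}
\nabla Q=\big[F'(h+w)-F'(h)-F'(w)\big]\nabla w
+\big[F'(h+w)-F'(h)-F''(h)w\big]\nabla h\,.
\end{equation*}
Distinguishing the cases $|w|\le|h|$ and $|h|\le|w|$, we see that $Q/|w|$
and the first bracket are $\O(|h|^{p-1}|w|+|h||w|^{p-1})$. The second
bracket is $\O((|h|+|w|)^{p-1-\theta}|w|^{1+\theta})$ with
$\theta=\min(1,p-1)$. Hence, with $H=|h|+|\nabla h|$,
\begin{equation*}
|Q|+|\nabla Q|\lesssim\big(H^{p-1}|w|+H|w|^{p-1}\big)(|w|+|\nabla w|)\,,
\end{equation*}
and \eqref{eq:Q} follows from \eqref{eq:mixed}.
\end{proof}

We need a variant of the usual long time perturbation lemma (see e.g.
\cite{TVZ}), whose constants do not depend on the size of $h$ in $H^1$.

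\begin{lem}\label{lem:stab}
For every $M\ge1$ there are $\e_0,C>0$ with the following property. Let $I$
be an interval with left endpoint $t_0\ge-\infty$. Let $|k|\le M$, and let
$\tilde v=h+w$, where $h,w\in S(I)$ and $\|h\|_{Y(I)}+\|w\|_{S(I)}\le M$.
Let $\zeta\in H^1$, and assume
\begin{equation*}
\e:=\|\zeta\|_{H^1}+
\|i\d_t\tilde v+\Delta\tilde v+kF(\tilde v)\|_{S'(I)}\le\e_0\,.
\end{equation*}
Then \eqref{eq:k} has a solution $v\in S(I)$ such that
$e^{-it\Delta}(v-\tilde v)(t)\to\zeta$ in $H^1$ as $t\to t_0$, and
$\|v-\tilde v\|_{S(I)}\le C\e$.
\end{lem}

\begin{proof}
For two functions $z,z'$, let $B=|h|+|\nabla h|+|w|+|z|+|z'|$. The
difference $F(\tilde v+z)-F(\tilde v+z')$ and its gradient are bounded by a
constant times
\begin{equation*}
B^p\big(|z-z'|+|\nabla(z-z')|\big)+B^{p-1}|z-z'|\,|\nabla(w+z')|\,.
\end{equation*}
Suppose that on $J\subset I$, the norms $\|h\|_Y$, $\|w\|_X$, $\|z\|_S$ and
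$\|z'\|_S$ are at most $\eta\le1$. By \eqref{eq:mixed} and H\"older's
inequality,
\begin{equation*}
\|F(\tilde v+z)-F(\tilde v+z')\|_{S'(J)}\lesssim M\eta^{p-1}\|z-z'\|_{S(J)}\,.
\end{equation*}
Fix $\eta=\eta(M)$ small. If the datum and the source term are small
compared with $\eta$, Duhamel's formula for $z=v-\tilde v$ defines a
contraction of the ball of radius $\eta$ in $S(J)$. The fixed point is
bounded by a constant times their norms. We conclude by splitting $I$ into
$C(M)$ such intervals.
\end{proof}

\section{Cross-phase modulation before a focus}\label{sec:pump}

Let $L\ge1$ be a large parameter. We start at time $-L$, and denote the
slow time by $s=t/L\ge-1$. For $\lambda>0$ and $\mu\ge0$, set
\begin{equation*}
k(s)=\lambda e^{-\mu(s+1)}\quad;\quad\gamma=\frac{dp}2\ge2\quad;\quad
\kappa(s)=k(s)(s+2)^{-\gamma}\,.
\end{equation*}
A \emph{pump profile} is a radial function $a\ge0$, all of whose positive
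powers belong to $C_c^\infty(\R^d\setminus\{0\})$. Given such a profile,
consider
\begin{equation}\label{eq:L}
\left\{
\begin{aligned}
&i\d_tv^L+\Delta v^L+k(t/L)F(v^L)=0\,,\\
&v^L(-L,x)=L^{-1/p}e^{i\frac{|x|^2}{4L}}\,a\Big(\frac{x}{2L}\Big)
+e^{-iL\Delta}\phi^L(x)\,.
\end{aligned}\right.
\end{equation}
The phase acquired by the signal $\phi^L$ will be
\begin{equation}\label{eq:Theta}
\Theta(\xi)=\beta\int_{-1}^0\kappa(s)\,a^p\Big(\frac{s\xi}{s+2}\Big)ds\,.
\end{equation}
In this section, $L\to\infty$ along a sequence. We allow $(\lambda,\mu)$ to
depend on $L$, provided that it converges in $(0,\infty)\times[0,\infty)$.
The function $\Theta$ and the constant $k_0=\lambda e^{-\mu}$ then refer to
the limiting values.

\begin{prop}\label{prop:pump}
Assume $\phi^L\to\phi$ in $H^1$. Let $I=\R$ or $I=(-\infty,T]$, and let
$U\in S(I)$ solve
\begin{equation}\label{eq:U}
i\d_tU+\Delta U+k_0F(U)=0\,,
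\end{equation}
with incoming state $e^{i\Theta(D)}\phi$. Then for large $L$, $v^L$ exists
on $I_L=I\cap[-L,\infty)$ and belongs to $S(I_L)$. Moreover, for every
$t\in I$,
\begin{equation*}
v^L(t)-h(t)\longrightarrow U(t)\quad\text{in }H^1\,,
\end{equation*}
where $h$ is the pump constructed in Lemma~\ref{lem:h}.
\end{prop}

\begin{rema*}
The $L^2$ norm of $h$ is of order $L^{d/2-1/p}$ and tends to infinity.
Its norm in $Y$ remains bounded.
\end{rema*}

\subsection{The pump}

\begin{lem}\label{lem:h}
There is a radial $h\in C^\infty([-L,\infty);\Sch(\R^d))\cap S([-L,\infty))$
such that $h(-L)$ is the first term of the datum in \eqref{eq:L}, and
\begin{equation}\label{eq:hsize}
\|\d_{t,x}^\alpha h(t)\|_{L^\infty}\lesssim L^{-1/p}(s+2)^{-d/2}\,,
\qquad|\alpha|\le2\,.
\end{equation}
The error $\Res=i\d_th+\Delta h+kF(h)$ satisfies
\begin{equation}\label{eq:Res}
\|\Res(t)\|_{H^1}+\|\d_t\Res(t)\|_{L^2}\lesssim L^{d/2-3}(s+2)^{-2}\,.
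\end{equation}
In particular, $\|h\|_Y\lesssim1$ and $\|\Res\|_{L^1H^1}\to0$.
\end{lem}

\begin{proof}
We seek
\begin{equation*}
h(t,x)=L^{-1/p}(s+2)^{-d/2}e^{i\frac{|x|^2}{4(t+2L)}}\,b(s,\eta)\,,
\qquad\eta=\frac{x}{2(t+2L)}\,.
\end{equation*}
Then $\Res$ is given by the same formula, with $b$ replaced by $L^{-1}$
times
\begin{equation}\label{eq:bracket}
i\d_sb+\frac{\Delta_\eta b}{4L(s+2)^2}+\kappa F(b)\,.
\end{equation}
Take $b=b_0+L^{-1}b_1$, where
\begin{equation*}
b_0=a\exp\Big(ia^p\int_{-1}^s\kappa\Big)\quad;\quad
i\d_sb_1+\kappa F'(b_0)b_1=-\frac{\Delta_\eta b_0}{4(s+2)^2}\,,
\quad b_{1\mid s=-1}=0\,.
\end{equation*}
The coefficients of $F'(b_0)$ are smooth because $a^p$ is, and $\kappa$ is
integrable. By the Gronwall lemma, $b_0$ and $b_1$ are bounded together
with all their derivatives. They vanish outside the support of $a$. This
gives \eqref{eq:hsize}, and $h\in S([-L,\infty))$.

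With this choice, \eqref{eq:bracket} equals
\begin{equation*}
\frac{\Delta_\eta b_1}{4L^2(s+2)^2}
+\kappa\big(F(b)-F(b_0)-L^{-1}F'(b_0)b_1\big)\,.
\end{equation*}
Since $F\in C^2$, this is $\O(L^{-2}(s+2)^{-2})$, and its first derivatives
in $(s,\eta)$ are $\O(L^{-1}(s+2)^{-2})$. A derivative in $(t,x)$ produces
a bounded factor when it falls on the quadratic phase, and a factor
$\O(L^{-1})$ otherwise. Integration in $x$ yields \eqref{eq:Res}.
\end{proof}

\subsection{The linearized equation}
Let $\Lin w=i\d_tw+\Delta w+kF'(h)w$. By \eqref{eq:hsize}, the coefficients
of $F'(h)$ are $\O(L^{-1}(s+2)^{-2})$ in $W^{1,\infty}$. Splitting
$[-L,\infty)$ into a bounded number of intervals, we deduce from
\eqref{eq:strichartz} that
\begin{equation}\label{eq:strichL}
\|w\|_{S(J)}\lesssim\|w(t_0)\|_{H^1}+\|\Lin w\|_{S'(J)}\,,
\qquad t_0\in J\subset[-L,\infty)\,.
\end{equation}

\begin{lem}\label{lem:lin}
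Let $\psi\in H^1$, and let $w^L$ solve $\Lin w^L=0$, $w^L(0)=\psi$. Then
$w^L-e^{it\Delta}\psi$ tends to zero in $X([-L,\infty))$, and in $H^1$ for
each fixed $t$. In addition,
\begin{equation*}
\big\|w^L(-L)-e^{-iL\Delta}e^{-i\Theta(D)}\psi\big\|_{H^1}\longrightarrow0\,.
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eq:strichL} and density, we may assume
$\widehat\psi\in C_c^\infty$. Define
\begin{equation*}
z(t)=e^{it\Delta}e^{i\Phi(s,D)}\psi\quad;\quad
\Phi(s,\xi)=\beta\int_0^s\kappa(s')\,a^p\Big(\frac{s'\xi}{s'+2}\Big)ds'\,.
\end{equation*}
The functions $e^{i\Phi(s,D)}\psi$ form a bounded subset of $\Sch(\R^d)$.
Therefore $\|z(t)\|_{L^\ell}\lesssim(1+|t|)^{-d(1/2-1/\ell)}$, and the
right hand side is in $L^\ell(\R)$. By dominated convergence, $z$ has all
the properties claimed for $w^L$. It remains to show that
$\|w^L-z\|_{S([-L,\infty))}\to0$.

Fix $0<s_0<1$. We always have
$\|\Lin z(t)\|_{H^1}\lesssim L^{-1}(s+2)^{-2}$. So the regions $|s|\le s_0$
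and $s\ge1/s_0$ contribute $\O(s_0)$ to $\|\Lin z\|_{L^1H^1}$.

On the two remaining intervals, we use the formula
\begin{equation*}
e^{it\Delta}f=(2it)^{-d/2}e^{i\frac{|x|^2}{4t}}\,
\widehat f\Big(\frac x{2t}\Big)+\O_{H^1}(|t|^{-1})\,,\qquad|t|\ge1\,,
\end{equation*}
which is uniform on bounded subsets of $\Sch(\R^d)$. (It is exact if
$\widehat f$ is replaced by the Fourier transform of $e^{i|x|^2/4t}f$.)
Since $\d_s\Phi(s,x/2t)=\beta\kappa(s)a^p(\eta)$, it gives
\begin{equation*}
(i\d_t+\Delta)z=-L^{-1}\beta\kappa\,a^p(\eta)z+\O_{H^1}(L^{-2})\,.
\end{equation*}
Replacing $b$ with $b_0$ changes the coefficients of $F'(h)$ by
$\O(L^{-2})$ in $W^{1,\infty}$. Hence the above term cancels
$k\beta|h|^pz$, and only the term in $\bar z$ is left. With $y=x/L$,
\begin{equation*}
\Lin z=L^{-1-d/2}c(s,y)e^{iL\Psi(s,y)}+\O_{H^1}(L^{-2})\,,\qquad
\Psi=\frac{|y|^2}{2(s+2)}-\frac{|y|^2}{4s}\,.
\end{equation*}
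The function $c$ is smooth, and supported in a compact subset of
$\{y\ne0\}$. The phase $\Psi$ is not resonant there:
\begin{equation*}
\d_s\Psi+|\nabla_y\Psi|^2=\frac{2|y|^2}{s^2(s+2)^2}\ne0\,.
\end{equation*}
The corrector
$z_1=L^{-1-d/2}(\d_s\Psi+|\nabla_y\Psi|^2)^{-1}c\,e^{iL\Psi}$ is thus
$\O(L^{-1})$ in $S$, and $\Lin(z+z_1)=\O_{H^1}(L^{-2})$. Both intervals
have length $\O(L)$.

Apply \eqref{eq:strichL} on each of the four intervals in turn, starting
from $t=0$. We get $\limsup\|w^L-z\|_S\lesssim s_0$, with a constant
independent of $s_0$. Since $s_0$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Matching with the nonlinear solution}

\begin{proof}[Proof of Proposition~\ref{prop:pump}]
Fix $t_1\in I$, and define $w$ on $I_L$ by
\begin{equation*}
\Lin w=-k_0F(U)\quad;\quad w(t_1)=U(t_1)\,.
\end{equation*}
By \eqref{eq:F} and \eqref{eq:strichL}, $\|w\|_{S(I_L)}\lesssim1$. Since
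$\Lin(w-U)=-kF'(h)U$, we have $w\to U$ in $S(J)$ for every compact
$J\subset I$.

Let $w^L$ be given by Lemma~\ref{lem:lin} with $\psi=e^{i\Theta(D)}\phi$.
For large $\tau$, \eqref{eq:strichL} yields
\begin{equation*}
\limsup_{L\to\infty}\|w-w^L\|_{S([-L,-\tau])}\lesssim
\|U(-\tau)-e^{-i\tau\Delta}\psi\|_{H^1}+\|F(U)\|_{S'((-\infty,-\tau])}\,.
\end{equation*}
The right hand side tends to zero as $\tau\to\infty$. If $I=\R$, we argue
in the same way on $[\tau,\infty)$, with the state of $U$ at $+\infty$.
Lemma~\ref{lem:lin} then implies
\begin{equation}\label{eq:tails}
\|w(-L)-e^{-iL\Delta}\phi\|_{H^1}\to0\quad;\quad
\lim_{\tau\to\infty}\limsup_{L\to\infty}\|w\|_{X(I_L\cap\{|t|\ge\tau\})}=0\,.
\end{equation}
The function $\tilde v=h+w$ satisfies
\begin{equation*}
i\d_t\tilde v+\Delta\tilde v+kF(\tilde v)
=\Res+kQ(h,w)+\big(kF(w)-k_0F(U)\big)\,.
\end{equation*}
We claim that this tends to zero in $S'(I_L)$. For $\Res$, this is
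Lemma~\ref{lem:h}. On $\{|t|\ge\tau\}$, the other terms are small when
$\tau$ is large, by \eqref{eq:F}, \eqref{eq:Q} and \eqref{eq:tails}. On
$\{|t|\le\tau\}$ they tend to zero, since there $\|h\|_Y\to0$, $w\to U$ in
$S$, and $k(t/L)\to k_0$. We conclude with Lemma~\ref{lem:stab} and the
first part of \eqref{eq:tails}.
\end{proof}

\section{Blow-up over a dispersed background}\label{sec:blowup}

Fix a real radial $f\in C_c^\infty(\R^d)$ with $E_1(f)<0$. For
$0<T_*\le1$, set
\begin{equation*}
f_*(x)=e^{-i\frac{|x|^2}{4T_*}}f(x)\,.
\end{equation*}

\begin{prop}\label{prop:blowup}
One can choose $T_*$ and $\e_*>0$ so that the following holds.

\noindent$(1)$ The solution $U_*$ of \eqref{eq:k} with $k=1$ and
$U_*(0)=f_*$ belongs to $S((-\infty,0])$.

\noindent$(2)$ Let $k(t)=e^{-\sigma t}$, with $0\le\sigma\le\e_*$ if
$p>4/d$, and $\sigma=0$ if $p=4/d$. Let
$g\in C^\infty([0,T_*];\Sch(\R^d))$ be radial, and set
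$e=i\d_tg+\Delta g+kF(g)$. Assume that for $0\le t\le T_*$,
\begin{equation}\label{eq:g}
\sum_{|\alpha|\le2}\|\d_{t,x}^\alpha g(t)\|_{L^\infty}
+\|e(t)\|_{L^2}+\|\d_te(t)\|_{L^2}\le\e_*\,.
\end{equation}
Then every radial solution of \eqref{eq:k} such that
$\|v(0)-g(0)-f_*\|_{H^1}\le\e_*$ blows up at or before time $T_*$.
\end{prop}

\begin{rema*}
No bound is assumed on the mass or on the energy of $g$. Part (1) is due to
Cazenave and Weissler \cite{CW}; we include a short proof.
\end{rema*}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}, (1)]
For $t\ge L$, let $h=L^{-2/p}(t/L)^{-d/2}e^{i|x|^2/4t}f(x/t)$. Computing as
in Lemma~\ref{lem:h}, we find $\|h\|_Y\lesssim1$ and
\begin{equation*}
\|i\d_th+\Delta h+F(h)\|_{L^1H^1}\lesssim L^{d/2-2/p-1}\longrightarrow0\,.
\end{equation*}
For large $L$, Lemma~\ref{lem:stab} provides a solution
$v\in S([L,\infty))$ with $v(L)=h(L)$. Take $T_*=1/L$ and
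$U_*(t,x)=L^{2/p}\,\overline{v(L-L^2t,Lx)}$.
\end{proof}

\subsection{Localization}
We now fix $T_*$ and prove (2). Assume by contradiction that
$v\in C([0,T_*];H^1)$. We will choose a large radius $R\ge1$, and then
$\e=\e_*$. Constants denoted by $C$ depend on neither. Those denoted by
$C_R$ may depend on $R$.

Multiply $g$ by a radial cutoff which vanishes for $|x|\le4R$ and equals
$1$ for $|x|\ge5R$. The new terms in $e$ and in the datum are supported in
$\{|x|\le5R\}$, so the assumptions still hold with $C_R\e$ in place of
$\e$. We may thus suppose that $g$ and $e$ are supported in
$\Omega=\{|x|\ge4R\}$, and that $C_R\e\le1$. The function $w=v-g$ solves
\begin{equation}\label{eq:w}
i\d_tw+\Delta w+k\big(F(g+w)-F(g)\big)+e=0\,.
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and
$\chi=1$ on $[2,\infty)$. With $r=|x|$, define
\begin{equation*}
\varphi(0)=0\,,\quad\varphi'(r)=2r\big(1-\chi(r/R)\big)\quad;\quad
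\omega=2-\varphi''=2\chi(r/R)+2\frac rR\chi'(r/R)\,.
\end{equation*}
Then $\varphi=r^2$ and $\omega=0$ for $r\le R$, while
$R^2\le\varphi\le4R^2$ for $r\ge R$. For $r\ge2R$, $\varphi$ is constant
and $\omega=2$. Moreover,
\begin{equation*}
0\le2d-\Delta\varphi\le d\,\omega\quad;\quad
|\Delta^2\varphi|\le C\,\mathbf 1_{r\ge R}\quad;\quad
|(\sqrt\omega)'|\le C\,.
\end{equation*}
The last bound holds because $\omega\ge0$ and $|\omega''|\le C$. Denote
\begin{equation*}
V=\int\varphi|w|^2\quad;\quad K=\int\omega|\nabla w|^2\quad;\quad
Z=1+\int_\Omega|w|^5\,.
\end{equation*}
We take $R$ so large that $f$ is supported in $\{r\le R\}$. Then, for small
$\e$, the inequality
\begin{equation}\label{eq:solong}
V(t)\le V_1:=\|xf\|_{L^2}^2+1
\end{equation}
holds strictly at $t=0$. It implies
\begin{equation*}
\int_{r\ge R}|w|^2\le m:=V_1R^{-2}\,,
\end{equation*}
and we may assume $m\le1$.

\subsection{The exterior region}
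The interaction between $w$ and $g$ involves $\int Z\,dt$, whereas the
virial identity controls only a second primitive of $K$. For $p\ge3$,
Sobolev embedding does not bridge this gap. The next lemma does.

\begin{lem}\label{lem:ext}
If $R$ is large enough and \eqref{eq:solong} holds on $[0,t]$, then
\begin{equation*}
\int_0^tZ(t')dt'\le C_R\Big(1+\int_0^t(t-t')K(t')dt'\Big)\,.
\end{equation*}
\end{lem}

\begin{proof}
Let $W=r^{(d-1)/2}w$. For $r\ge2R$ we have $|w|\le|W|$. Since $p\le4$,
\eqref{eq:w} gives
\begin{equation*}
|i\d_tW+\d_r^2W|\le C\big(|W|+|W|^5+r^{(d-1)/2}|e|\big)\,.
\end{equation*}
For $n\ge0$ and an interval $J\subset[0,t]$, set $r_n=2R(1+2^{-n})$ and
\begin{equation*}
A_n(J)=\int_J\|W\|_{L^\infty(r\ge r_n)}^4\quad;\quad
B(J)=\int_J\big(1+\sqrt K\big)\,.
\end{equation*}
Multiply $W$ by a cutoff which vanishes for $r\le r_{n+1}$, equals $1$ for
$r\ge r_n$, and whose first two derivatives are $\O(4^n)$. Apply the
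one-dimensional Strichartz estimate in $L^4_tL^\infty_r$, with source term
in $L^1_tL^2_r$ (see \cite{Caz}):
\begin{equation*}
A_n(J)^{1/4}\le C_0\sqrt m\,\big(1+A_{n+1}(J)+m^{-1/2}4^nB(J)\big)\,,
\end{equation*}
where $C_0$ is independent of $R$, $n$ and $J$. The quantity
$G(J)=A_{n+1}(J)+m^{-1/2}4^nB(J)$ is additive and continuous with respect
to $J$. Split $J$ into at most $1+G(J)$ intervals on which $G\le1$, and sum
the fourth powers:
\begin{equation*}
A_n(J)\le16C_0^4m^2\big(1+G(J)\big)\,.
\end{equation*}
Choose $R$ such that $16C_0^4m^2\le1/8$. Then
$A_n\le\frac18A_{n+1}+C_R4^n(1+B)$. The sequence $(A_n)$ is bounded,
because $w\in C([0,T_*];H^1)$. By iteration,
\begin{equation}\label{eq:A0}
A_0(J)\le C_R\big(1+B(J)\big)\,.
\end{equation}

Now let $J_j=[t-2^{-j}t,\,t-2^{-j-1}t]$ for $j\ge0$, and
$\Lambda=\int_0^t(t-t')K(t')dt'$. On $J_j$ we have $t-t'\ge|J_j|$, so
$B(J_j)\le1+\sqrt\Lambda$ by the Cauchy--Schwarz inequality. From
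\eqref{eq:A0},
\begin{equation*}
\int_{J_j}\int_\Omega|w|^5\le m\,|J_j|^{1/4}A_0(J_j)^{3/4}
\le C_R2^{-j/4}(1+\Lambda)\,.
\end{equation*}
It remains to sum over $j$.
\end{proof}

\subsection{The virial estimate}
We work on an interval $[0,t]$ where \eqref{eq:solong} holds. Let
$P=\frac{k}{p+2}\|w\|_{L^{p+2}}^{p+2}$. The Hamiltonian of \eqref{eq:w} is
\begin{equation*}
\mathcal E=\frac12\|\nabla w\|_{L^2}^2
-k\int\Big(\frac{|g+w|^{p+2}-|g|^{p+2}}{p+2}-\RE F(g)\bar w\Big)
-\langle e,w\rangle\,.
\end{equation*}
The integrand differs from $|w|^{p+2}/(p+2)$ by
$\O(|g|^p|w|^2+|g||w|^{p+1})$. Since $|w|^{p+1}\le|w|^2+|w|^5$, we have
$|\mathcal E-E_k(w)|\le C_R\e Z$. Only the explicit dependence on time
contributes to the derivative of $\mathcal E$:
\begin{equation*}
\mathcal E'=\sigma P+\O(C_R\e Z)
-k\big\langle F(g+w)-F(g)-F'(g)w,\d_tg\big\rangle-\langle\d_te,w\rangle\,.
\end{equation*}
This computation is justified by \eqref{eq:energy}, as
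$\mathcal E-E_k(v)$ is an affine function of $v$ with coefficients in
$\Sch(\R^d)$. The last two terms are $\O(C_R\e Z)$ as well. Therefore
\begin{equation}\label{eq:Ew}
E_k(w(t))\le E_1(f_*)+\sigma\int_0^tP+C_R\e\Big(Z(t)+\int_0^tZ\Big)\,.
\end{equation}

Let $\Pi=2\IM\int\bar w\,\nabla\varphi\cdot\nabla w$. Since
$\IM F(w)\bar w=0$, \eqref{eq:w} gives
\begin{equation}\label{eq:V'}
|V'-\Pi|\le C_R\e Z\,.
\end{equation}
Near the support of $\nabla\varphi$ we have $w=v$, so the usual localized
virial identity for radial solutions \cite{OT1,Caz} applies:
\begin{align*}
\Pi'&=4\int\varphi''|\nabla w|^2-\int\Delta^2\varphi\,|w|^2
-\frac{2pk}{p+2}\int\Delta\varphi\,|w|^{p+2}\\
&\le16E_k(w)-4(dp-4)P-4K+Cm+C\int\omega|w|^{p+2}\,.
\end{align*}
Integrating $\d_r(\sqrt\omega\,|w|^2)$ from $r$ to infinity, we get
$\|\sqrt\omega\,|w|^2\|_{L^\infty}\le C(m+\sqrt{mK})$. Hence
\begin{equation*}
\int\omega|w|^{p+2}\le\int\omega\big(|w|^2+|w|^6\big)\le Cm+Cm^2K\,,
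\end{equation*}
and for large $R$,
\begin{equation}\label{eq:Pi'}
\Pi'\le16E_k(w)-4(dp-4)P-3K+Cm\,.
\end{equation}

Insert \eqref{eq:Ew} into \eqref{eq:Pi'}, integrate twice, and use
\eqref{eq:V'}. The terms containing $P$ add up to
\begin{equation}\label{eq:Pterms}
\int_0^t(t-t')\big(8\sigma(t-t')-4(dp-4)\big)P(t')dt'\,.
\end{equation}
For small $\e$ this is nonpositive, by our assumption on $\sigma$. Up to
$\O(C_R\e)$, the initial values contribute
\begin{equation*}
\|xf_*\|_{L^2}^2+4t\IM\int\bar f_*\,x\cdot\nabla f_*+8t^2E_1(f_*)
=\Big(1-\frac t{T_*}\Big)^2\|xf\|_{L^2}^2+8t^2E_1(f)\,.
\end{equation*}
The terms containing $Z$ are at most $C_R\e\int_0^tZ$. By
Lemma~\ref{lem:ext}, they are absorbed by $3\int_0^t(t-t')K(t')dt'$, up to
$C_R\e$. We obtain
\begin{equation*}
V(t)\le\Big(1-\frac t{T_*}\Big)^2\|xf\|_{L^2}^2+8t^2E_1(f)+Cm+C_R\e\,.
\end{equation*}
Choose $R$, and then $\e$, so that
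$Cm+C_R\e\le\min(1/2,\,4T_*^2|E_1(f)|)$. By continuity, \eqref{eq:solong}
holds on all of $[0,T_*]$. Then $V(T_*)\le4T_*^2E_1(f)<0$, which is absurd.
This proves Proposition~\ref{prop:blowup}.\qed

\section{Prescribed blow-up and prescribed scattering}\label{sec:main}

We return to \eqref{eq:nls}, still under assumption \eqref{eq:range}.

\begin{theo}\label{theo:coupling}
Let $\delta=0$, and let $K_b,K_s$ be disjoint compact subsets of
$(0,\infty)$. There exists a radial $u_0\in C_c^\infty(\R^d)$ such that the
solution of \eqref{eq:nls}:
\begin{itemize}
\item blows up in finite positive time for every $\lambda\in K_b$;
\item exists for all $t\ge0$ and scatters in $H^1$ for every
$\lambda\in K_s$.
\end{itemize}
\end{theo}

\begin{theo}\label{theo:damping}
Assume in addition $p>4/d$. Let $\lambda=1$, and let $K_b,K_s$ be disjoint
compact subsets of $[0,\infty)$. There exists a radial
$u_0\in C_c^\infty(\R^d)$ such that the solution of \eqref{eq:nls}:
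\begin{itemize}
\item blows up in finite positive time for every $\delta\in K_b$;
\item exists for all $t\ge0$ for every $\delta\in K_s$, and
$e^{\delta t}e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$.
\end{itemize}
\end{theo}

\begin{rema*}
In both cases, we prove that the conclusion holds on a nonempty open subset
of the radial functions in $H^1$. The statements then follow by density.
\end{rema*}

\begin{rema*}
With $K_b=\{1\}$ and $K_s=\{2^p\}$ in Theorem~\ref{theo:coupling}, the datum
$u_0$ blows up and $2u_0$ scatters, for the same equation. With $K_s=\{0\}$
and $K_b=[1,2]$ in Theorem~\ref{theo:damping}, damping turns a scattering
solution into a singular one. With $K_b=[0,1]\cup[4,5]$ and $K_s=[2,3]$, we
get a datum which blows up for small damping and has no threshold.
\end{rema*}

If $v^L$ solves \eqref{eq:L} with $\mu=p\delta$, then
\begin{equation}\label{eq:rescale}
u(t,x)=e^{-\delta t}L^{1/p}\,v^L\big(L(t-1),\sqrt L\,x\big)
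\end{equation}
solves \eqref{eq:nls}, and $u(0)$ depends on neither $\lambda$ nor
$\delta$. So it suffices to study \eqref{eq:L}. We treat the two theorems
together, and denote the varying parameter by $\nu$:
\begin{equation*}
\text{Case I: }(\lambda,\mu)=(\nu,0)\quad;\quad
\text{Case II: }(\lambda,\mu)=(1,\nu)\,.
\end{equation*}
In Case II, we replace $K_b$ and $K_s$ with $pK_b$ and $pK_s$. We write
$\Theta_\nu$ for \eqref{eq:Theta}, and $k_\nu$ for $k_0$. In the next two
subsections, all estimates are uniform for $\nu\in\mathcal K=K_b\cup K_s$.

\subsection{Choice of the pump}
A phase proportional to $|\xi|^2$ only translates the signal in time. We
use this freedom to keep $a^p$ nonnegative, while adding a rapid
oscillation to it.

\begin{lem}\label{lem:mask}
Let $\mathcal A=\{R_0^{-1}\le|\xi|\le R_0\}$. For every large $N$, there
are a pump profile $a_N$, a smooth real radial function $\Theta^\sharp$
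independent of $\nu$, and real numbers $t_\nu$, such that on $\mathcal A$,
\begin{equation*}
\Theta_\nu(\xi)=\Theta^\sharp(\xi)+t_\nu|\xi|^2+\nu\cos(N\log|\xi|)
+\O(N^{-1})\,.
\end{equation*}
\end{lem}

\begin{proof}
The change of variable $\tau=-s/(s+2)$ turns \eqref{eq:Theta} into
\begin{equation*}
\Theta(\xi)=\lambda\int_0^1a^p(\tau\xi)\,\varpi_\mu(\tau)d\tau\,,\qquad
\varpi_\mu(\tau)=\beta\,2^{1-\gamma}(1+\tau)^{\gamma-2}
e^{-\mu\frac{1-\tau}{1+\tau}}\,.
\end{equation*}
We have $\varpi_\mu(1)=\beta/2$ and
$\varpi_\mu'(1)-\varpi_0'(1)=\beta\mu/4$. Integrations by parts give
\begin{equation}\label{eq:ibp}
\begin{aligned}
\int_0^1\tau^{iN}\varpi_0\,d\tau&=\frac{\beta}{2iN}+\O(N^{-2})\,,\\
\int_0^1\tau^{iN}(\varpi_\mu-\varpi_0)\,d\tau
&=\frac{\beta\mu}{4N^2}+\O(N^{-3})\,.
\end{aligned}
\end{equation}
Let $0\le\chi_N\le1$ be a pump profile which vanishes for
$|\eta|\le N^{-3}$ and equals $1$ for $2N^{-3}\le|\eta|\le R_0$. (Take
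$e^{1-1/\tilde\chi}$, where $\tilde\chi$ is an ordinary radial cutoff with
these properties.) Set
\begin{equation*}
a_N^p=\chi_N\big(5N^8|\eta|^2+A_N\big)\,,\qquad
A_N(\eta)=
\begin{cases}
\RE\big(2iN\beta^{-1}|\eta|^{iN}\big)&\text{in Case I},\\
\RE\big(4N^2\beta^{-1}|\eta|^{iN}\big)&\text{in Case II}.
\end{cases}
\end{equation*}
Since $|A_N|\le4N^2$, the second factor is at least $N^2$ on the support of
$\chi_N$. So $a_N$ is a pump profile.

Let $\xi\in\mathcal A$. We have $\chi_N(\tau\xi)=1$ unless
$\tau|\xi|\le2N^{-3}$, and in that region the second factor is $\O(N^2)$.
Replacing $\chi_N$ with $1$ therefore changes $\Theta_\nu(\xi)$ by
$\O(N^{-1})$. The term $5N^8|\eta|^2$ then contributes a constant multiple
of $|\xi|^2$. In Case I, we conclude with the first line of \eqref{eq:ibp}
and $\Theta^\sharp=0$. In Case II, we use the second line and
$\Theta^\sharp=\Theta_0$.
\end{proof}

\subsection{Choice of the signal}
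Let $\psi$ be radial, with $\widehat\psi$ smooth and supported in
$\mathcal A$. Let $\Gamma$ be a complex polynomial. Define the radial
function $\phi_N\in\Sch(\R^d)$ and the coefficients $c_n(\nu)$ by
\begin{equation*}
\widehat{\phi_N}=e^{-i\Theta^\sharp}\,\Gamma\big(\cos(N\log|\xi|)\big)\,
\widehat\psi\quad;\quad
\Gamma(\cos y)e^{i\nu\cos y}=\sum_{n\in\mathbb Z}c_n(\nu)e^{iny}\,.
\end{equation*}
Note that $\phi_N$ does not depend on $\nu$. By Lemma~\ref{lem:mask},
\begin{equation}\label{eq:split}
\begin{gathered}
e^{i\Theta_\nu(D)}\phi_N=e^{-it_\nu\Delta}
\big(c_0(\nu)\psi+\rho_{\nu,N}+\O_{H^1}(N^{-1})\big)\,,\\
\text{where}\quad\rho_{\nu,N}=\sum_{n\ne0}c_n(\nu)|D|^{inN}\psi\,.
\end{gathered}
\end{equation}
The coefficient $c_0$ can be prescribed almost freely, and the remainder
never focuses.

\begin{lem}\label{lem:signal}
$(1)$ As $\Gamma$ varies, the functions $c_0$ form a dense subspace of
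$C(\mathcal K)$.

\noindent$(2)$ Fix $\Gamma$ and $\psi$, and let
$z=e^{it\Delta}\rho_{\nu,N}$. Then $\|\rho_{\nu,N}\|_{H^2}\lesssim1$ and
\begin{equation*}
\sum_{|\alpha|\le2}\|\d_{t,x}^\alpha z\|_{L^\infty(\R\times\R^d)}
\lesssim N^{-1/3}\quad;\quad
\lim_{N\to\infty}\|z\|_{X_1(\R)}=0\,.
\end{equation*}
\end{lem}

\begin{proof}
(1) Suppose that a complex measure $\mathfrak m$ on $\mathcal K$
annihilates every $c_0$, and let
$G(\zeta)=\int e^{i\nu\zeta}d\mathfrak m(\nu)$. Then
$\int_0^{2\pi}\Gamma(\cos y)G(\cos y)dy=0$ for every $\Gamma$, so $G=0$ on
$[-1,1]$. Since $G$ is entire, $\mathfrak m=0$. We conclude by the
Hahn--Banach theorem.

(2) The functions $\widehat{\rho_{\nu,N}}$ are uniformly bounded and
supported in $\mathcal A$, which gives the $H^2$ bound. Write the Fourier
integral for $\d_{t,x}^\alpha e^{it\Delta}|D|^{inN}\psi$ in polar
coordinates $\xi=r\theta$. The phase is
$r\,x\cdot\theta-tr^2+nN\log r$. Its third derivative in $r$ is $2nN/r^3$,
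whatever $(t,x)$ is. By van der Corput's lemma, the integral is
$\O(|nN|^{-1/3})$. Since $\sum|c_n(\nu)|\lesssim1$, the $L^\infty$ bound
follows.

Finally, we use the restriction estimate for the paraboloid
(\cite{Zygmund} if $d=1$, \cite{Tao} if $d\ge2$): if $\widehat\rho$ is
supported in a fixed ball, then
\begin{equation*}
\|e^{it\Delta}\rho\|_{L^{q_1}(\R\times\R^d)}\lesssim
\|\widehat\rho\|_{L^\infty}\quad\text{for }q_1>2+\frac4{d+1}\,.
\end{equation*}
Thus $z$ and $\nabla z$ are bounded in $L^{q_1}$ for some $q_1<q\le\ell$.
Interpolation with the $L^\infty$ bound completes the proof.
\end{proof}

\subsection{Proof of the theorems}
We choose $\psi$ and $\Gamma$ first, then $N$, and $L$ last.

\smallskip
\noindent\emph{Choice of $\psi$ and $\Gamma$.} Let $U_*$, $f_*$, $T_*$ and
$\e_*$ be given by Proposition~\ref{prop:blowup}. Let $\psi_*$ be the
incoming state of $U_*$; it is radial. Apply Lemma~\ref{lem:stab} with
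$h=0$, and $w=U_*$ or $w=0$. We obtain $\e_1>0$ such that, for the equation
with $k=1$:
\begin{itemize}
\item an incoming state within $\e_1$ of $\psi_*$ in $H^1$ yields a
solution in $S((-\infty,0])$, whose value at $t=0$ is within $\e_*/4$ of
$f_*$;
\item an incoming state of norm at most $\e_1$ yields a solution in
$S(\R)$.
\end{itemize}
These solutions are uniformly bounded in $S$. Choose a radial $\psi$ within
$\e_1/2$ of $\psi_*$, with
$\widehat\psi\in C_c^\infty(\R^d\setminus\{0\})$; this fixes $\mathcal A$.
The function equal to $k_\nu^{-1/p}$ on $K_b$ and to $0$ on $K_s$ is
continuous on $\mathcal K$. By Lemma~\ref{lem:signal}, we can choose
$\Gamma$ such that
\begin{equation*}
\|k_\nu^{1/p}c_0(\nu)\psi-\psi_*\|_{H^1}\le\e_1\ \text{ on }K_b\quad;\quad
\|k_\nu^{1/p}c_0(\nu)\psi\|_{H^1}\le\e_1\ \text{ on }K_s\,.
\end{equation*}
Multiplication by $k_\nu^{-1/p}$ then gives a solution $U_\nu^0$ of
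\eqref{eq:U} with incoming state $c_0(\nu)\psi$. It is defined on
$(-\infty,0]$ if $\nu\in K_b$, and on $\R$ if $\nu\in K_s$.

\smallskip
\noindent\emph{Choice of $N$.} By \eqref{eq:F} and Lemma~\ref{lem:signal},
the function $U_\nu^0+z$ is bounded in $S$. It solves \eqref{eq:U} up to an
error which tends to zero in $S'$ as $N\to\infty$, uniformly in $\nu$.
Apply Lemma~\ref{lem:stab}, and translate time by $t_\nu$. In view of
\eqref{eq:split}, for large $N$ we obtain a solution $U_\nu$ of
\eqref{eq:U} with incoming state $e^{i\Theta_\nu(D)}\phi_N$. If
$\nu\in K_s$, then $U_\nu\in S(\R)$. If $\nu\in K_b$, then
$U_\nu\in S((-\infty,t_\nu])$ and
\begin{equation}\label{eq:close}
\big\|k_\nu^{1/p}\big(U_\nu(t_\nu)-\rho_{\nu,N}\big)-f_*\big\|_{H^1}
\le\e_*/2\,.
\end{equation}
We also require $C_1N^{-1/3}\le\e_*/2$, where $C_1$ is the constant in
\eqref{eq:last} below. From now on, $N$ is fixed and $a=a_N$.

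\smallskip
\noindent\emph{Choice of $L$.} We claim that for all large $L$, and all
radial $\phi^L$ with $\|\phi^L-\phi_N\|_{H^1}<1/L$, the solution of
\eqref{eq:L} scatters for every $\nu\in K_s$ and blows up for every
$\nu\in K_b$. By \eqref{eq:rescale}, this proves both theorems, for an open
set of radial data.

If the claim fails, it fails along a sequence $L\to\infty$, for parameters
$\nu_L\to\nu$ which lie either all in $K_s$ or all in $K_b$.

In the first case, Proposition~\ref{prop:pump} with $I=\R$ shows that
$v^L\in S([-L,\infty))$ for large $L$. Then $v^L$ scatters, a
contradiction.

In the second case, Proposition~\ref{prop:pump} with $I=(-\infty,t_\nu]$
shows that $v^L$ exists up to time $t_\nu$, and that
$v^L(t_\nu)-h(t_\nu)\to U_\nu(t_\nu)$ in $H^1$. Let
$\varkappa=k(t_\nu/L)^{1/p}$, so that $\varkappa\to k_\nu^{1/p}$. With
$z=e^{it\Delta}\rho_{\nu,N}$, set
\begin{equation*}
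v(t)=\varkappa\,v^L(t_\nu+t)\quad;\quad
g(t)=\varkappa\big(h(t_\nu+t)+z(t)\big)\,.
\end{equation*}
Both functions are radial. The function $v$ solves \eqref{eq:k} with the
coefficient $e^{-\sigma t}$, where $\sigma=0$ in Case I, and
$\sigma=\nu_L/L\to0$ in Case II. By \eqref{eq:close}, we have
$\|v(0)-g(0)-f_*\|_{H^1}\le\e_*$ for large $L$. The error associated with
$g$ is
\begin{equation*}
e=\varkappa\big(\Res+k\,(F(h+z)-F(h))\big)\,,
\end{equation*}
where $\Res$, $k$ and $h$ are taken at time $t_\nu+t$. Since $F\in C^2$,
\begin{equation*}
|e|+|\d_te|\lesssim|\Res|+|\d_t\Res|
+\big(|h|+|\d_th|+|z|\big)^p\big(|z|+|\d_tz|\big)\,.
\end{equation*}
As $L\to\infty$, the contributions of $h$ and $\Res$ vanish, by
Lemma~\ref{lem:h}. Lemma~\ref{lem:signal} then gives
\begin{equation}\label{eq:last}
\limsup_{L\to\infty}\ \sup_{[0,T_*]}\Big(
\sum_{|\alpha|\le2}\|\d_{t,x}^\alpha g\|_{L^\infty}
+\|e\|_{L^2}+\|\d_te\|_{L^2}\Big)\le C_1N^{-1/3}\,,
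\end{equation}
where $C_1$ is independent of $N$ and $\nu$. So \eqref{eq:g} holds for
large $L$, and $v^L$ blows up by Proposition~\ref{prop:blowup}. This is
again a contradiction, and the proof is complete.\qed

\section{Discussion}\label{sec:disc}

\subsection{The critical case with damping}
The assumption $p>4/d$ in Theorem~\ref{theo:damping} is used only once, to
give a sign to \eqref{eq:Pterms}. When $p=4/d$ and $\sigma>0$, this term is
positive, and we have no bound for it. The rest of the construction applies
without change. To settle this case, which includes the two-dimensional
cubic equation studied in \cite{Fibich}, one needs a substitute for
Proposition~\ref{prop:blowup}. A natural candidate is the log-log regime of
\cite{Darwich}, but its stability under a background of large mass would
have to be established. We have not done this.

\subsection{Scope of the results}
The compactness assumptions cannot simply be removed. A nonzero datum in
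$C_c^\infty$ always scatters for small $\lambda$ and blows up for large
$\lambda$ when $\delta=0$, and it is always global for large $\delta$. We
make no claim about parameters outside $K_b\cup K_s$, or about negative
times.

Our data oscillate strongly and have positive energy. The theorems rule out
a general monotonicity principle. They leave open the existence of a
threshold within special classes, such as real Gaussians or, for the
damping problem, data of negative energy.

\end{document}
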